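\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{_{\mathrm{reg}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\too}{\longrightarrow}
\newcommand{\git}{/\!\!/}
\newcommand{\cot}{}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\WS}{\mathbf{WS}_1}
\newcommand{\AMT}{\mathbf{AMT}}
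\newcommand{\AMTr}{\mathbf{AMT}_{\mathrm{red}}}
\newcommand{\Cob}{\mathbf{Cob}_2}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Abelianizability and the existence of Moore--Tachikawa TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crooks and Mayrand give two constructions of $2$-dimensional topological quantum field theories (TQFTs) from groupoids. The first starts from an abelianizable quasi-symplectic groupoid and takes values in the $1$-shifted Weinstein category. The second starts from a Hartogs abelianizable affine symplectic groupoid and takes values in affine Hamiltonian schemes. We determine the scope of both constructions.

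For the first, we prove a converse. It implies that the open Moore--Tachikawa TQFT cannot be extended across the irregular locus within the $1$-shifted Weinstein category. For the second, we show that composition of Hamiltonian schemes is associative exactly over linearly reductive groupoids. Such a groupoid carries a TQFT with a free symplectic unit if and only if it is Hartogs abelianizable, and the TQFT is then of finite type in every genus. Without linear reductivity the second construction breaks down. We give a Hartogs abelianizable groupoid that violates the Frobenius relation, and a Moore--Tachikawa group whose Moore--Tachikawa schemes are not all of finite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Fix a connected complex semisimple group $G$ and a Kostant slice $\mathcal S\subseteq\g^*$. Moore and Tachikawa \cite{MT} predicted a TQFT that sends the circle to $G$, the disc to $G\times\mathcal S$, and gluing to Hamiltonian reduction. Ginzburg and Kazhdan \cite{GK} constructed smooth open pieces of the required spaces, and showed that their affinizations glue correctly; see also \cite{Ar,Bi}. Braverman, Finkelberg, and Nakajima \cite{BFN2} proved these affinizations to be of finite type in type $A$. Multiplicative versions of the open pieces are due to B\u{a}libanu and Mayrand \cite{BM}.

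Following a suggestion of Calaque \cite{Ca}, Crooks and Mayrand \cite{CM} recast the subject in terms of groupoids. A quasi-symplectic groupoid is \emph{abelianizable} if it is Morita equivalent to a symplectic groupoid that is a bundle of abelian groups. The first main theorem of \cite{CM} makes such a groupoid into a commutative Frobenius object, or equivalently a TQFT, in the $1$-shifted Weinstein category $\WS$. The second concerns affine symplectic groupoids that are \emph{Hartogs abelianizable}, meaning abelianizable away from codimension two. It asserts that affinization then yields a TQFT in a category $\AMT$ of affine Hamiltonian schemes.

Three questions remain. Are these hypotheses necessary? Could one avoid affinization, and stay in $\WS$ over the whole base? Are the affinizations of finite type, as the Moore--Tachikawa conjecture would suggest? We answer all three. In doing so, we find that the second main theorem of \cite{CM} needs a correction.

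\subsection{Overarching principle}
Our principle is that these TQFTs are controlled by the isotropy groups at the most singular points. In $\WS$, the Frobenius relation forbids those groups from being larger than the generic ones. In $\AMT$ they may be larger, provided that the groupoid is linearly reductive. The groupoid is then linearizable, and everything reduces to a computation on a Grothendieck--Springer resolution. Without reductivity, one can build Nagata's counterexample to Hilbert's fourteenth problem into the isotropy.

\subsection{TQFTs in the $1$-shifted Weinstein category}
Let $\G\tto X$ be a quasi-symplectic groupoid, and $X\reg$ the open set where the isotropy has minimal dimension. We say that a morphism $\star\to\G$ or $\G\to\star$ in $\WS$ \emph{is a manifold} if it is represented by a $1$-shifted Lagrangian whose groupoid is Morita equivalent to a manifold. This generalizes the requirement that the disc be sent to $G\times\mathcal S$.

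\begin{mtheorem}\label{main1}
Let $\G\tto X$ be a holomorphic quasi-symplectic groupoid with $X$ connected. The following are equivalent.
\begin{enumerate}
\item $\G$ is abelianizable.
\item $X\reg/\G$ is Hausdorff, and $\G$ underlies a commutative Frobenius object in $\WS$ whose unit and counit are manifolds.
\end{enumerate}
\end{mtheorem}

The implication (i)$\Rightarrow$(ii) is \cite[Main Theorem 1]{CM}. The converse shows that for semisimple $G\neq1$, no TQFT $\Cob\to\WS$ sends the circle to $T^*G\tto\g^*$ and the two discs to $G\times\mathcal S$.

\subsection{TQFTs in affine Hamiltonian schemes}
An affine groupoid $\G\tto X$ is \emph{linearly reductive} if taking $\G$-invariants is exact on equivariant quasi-coherent sheaves. It is \emph{connected} if $[X/\G]$ is connected. The linearly reductive objects of $\AMT$ form a symmetric monoidal category $\AMTr$. Write $M_{m,n}$ for the affine scheme that \cite{CM} assigns to a sphere with $m$ incoming and $n$ outgoing circles; it is recalled in Subsection \ref{ss:gluing}.

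\begin{mtheorem}\label{main2}
Let $\G$ be a connected, linearly reductive, affine symplectic groupoid. The following are equivalent.
\begin{enumerate}
\item $\G$ is Hartogs abelianizable.
\item Some morphism $\G\times\G\to\G$ in $\AMTr$ has a two-sided unit that is a smooth symplectic variety with a free $\G$-action.
\item There is a TQFT $\Cob\to\AMTr$ that sends the circle to $\G$, has a unit as in \textup{(ii)}, and sends every cobordism to a scheme of finite type.
\end{enumerate}
In this case the $M_{m,n}$ are normal, generically symplectic varieties, and they define a TQFT as in \textup{(iii)}.
\end{mtheorem}

For $\G=T^*G$, the theorem includes the finite generation of the Ginzburg--Kazhdan algebras. That case is the local model for the others, and we give a full proof of it. The finiteness and gluing statements also hold for quasi-symplectic groupoids (Remark \ref{r:quasi}). We do not address whether the schemes of positive genus are reduced.

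\subsection{Non-reductive groupoids}
Linear reductivity is not assumed in \cite{CM}, and one would like to remove it from Main Theorem \ref{main2}. This is impossible.

\begin{mtheorem}\label{main3}
\leavevmode
\begin{enumerate}
\item If an affine symplectic groupoid $\G$ is not linearly reductive, then composition of morphisms $\star\to\G\to T^*\C^\times\to\star$ in $\AMT$ is not associative.
\item There is an affine symplectic groupoid, with irreducible base and an admissible Hartogs slice, for which $M_{2,1}$ and $M_{1,2}$ violate the Frobenius relation.
\item There is a groupoid of the same kind for which $M_{2,1}$ is not of finite type. There is also a connected Moore--Tachikawa group of dimension $11$ for which $M_{9,0}$ is not of finite type.
\end{enumerate}
\end{mtheorem}

By (i), $\AMTr$ is the largest full part of $\AMT$ that contains $\star$ and $T^*\C^\times$ and is a category. By (ii), \cite[Main Theorem 2]{CM} fails in its stated generality, even if it is read as a list of relations. The gap is in \cite[Proposition 5.7(ii)]{CM}, where affine quotients are interchanged with fibre products. Main Theorem \ref{main2} does not use that proposition.

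\subsection{Organization}
Section \ref{s:WS} studies units and proves Main Theorem \ref{main1}. Section \ref{s:AMT} treats associativity and introduces the gluing maps. These maps are analyzed for cotangent groupoids in Section \ref{s:linear}, and Main Theorem \ref{main2} follows in Section \ref{s:reductive}. The counterexamples occupy Section \ref{s:examples}.

\section{Units and the $1$-shifted Weinstein category}\label{s:WS}

We first extract an abelianization from the unit axioms, by an argument of Eckmann--Hilton type. We then use the Frobenius relation to bound the isotropy, and deduce Main Theorem \ref{main1}.

\subsection{Conventions}\label{ss:conv}
We work over $\C$ and follow the terminology of \cite{CM}. Manifolds are Hausdorff, and varieties may be reducible. Given $\G\tto X$, we write $\X=[X/\G]$, and denote the isotropy group at $x$ by $\G_x$ and its Lie algebra by $\g_x$.

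Two standard facts about a quasi-symplectic groupoid will be used; see \cite{Xu}. First, the normal space to the orbit through $x$ is the $\G_x$-module $\g_x^*$. Second, a $1$-shifted Lagrangian $\sigma:S\to\X$ with $S$ a manifold amounts to a Hamiltonian $\G$-space $P=X\times_\X S$ that is a principal $\G$-bundle over $S$. Its moment map is a submersion onto an invariant open set $U\subseteq X$. The form $\mathrm{pr}_1^*\omega_P-\mathrm{pr}_2^*\omega_P$ makes $S\times_\X S=(P\times_XP)/\G$ into a symplectic groupoid, and $P$ is a symplectic Morita equivalence between this groupoid and $\G|_U$.

\subsection{Units for spans of stacks}
The next lemma applies to both holomorphic and algebraic stacks. Spans are composed by fibre product.

\begin{lemma}\label{l:unit}
Let $\M\to\X^3$ be a span from $\X^2$ to $\X$. Suppose that it has a two-sided unit $\sigma:S\to\X$, where $S$ is a manifold or a variety.
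\begin{enumerate}
\item There is a morphism $\pi:\X\to S$ with $\pi\sigma=\mathrm{id}$, and $\A=S\times_\X S$ is a bundle of abelian groups.
\item Let $x\in X$ and $s=\pi(x)$. There are a central homomorphism $\iota:\A_s\to\G_x$ and a point of $\M$ over $(\sigma s,x,x)$ with automorphism group $\{(a,g,\iota(a)g):a\in\A_s,\ g\in\G_x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_1,p_2,p_3:\M\to\X$ be the projections. The left unit axiom identifies $S\times_{\X,p_1}\M$ with $\X$, in such a way that $p_2$ and $p_3$ become the identity. Let $\pi$ be the projection to $S$.

Consider the projections $q_1,q_2:(S\times S)\times_{\X^2}\M\to S$. By the left unit axiom, $q_2$ is invertible, $q_1=\pi\sigma q_2$, and $p_3\cong\sigma q_2$. By the right unit axiom, $q_1$ is invertible and $p_3\cong\sigma q_1$. Hence $\pi\sigma$ is invertible and $\pi\sigma q_1=\pi\sigma q_2$. This gives $q_1=q_2$ and $\pi\sigma=\mathrm{id}$. In particular, the source and target of $\A$ coincide.

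The fibre of $\M$ over $(\sigma s,x,x)$ is the set $\G_x$, on which the last two isotropy groups act by right and left translation. The action of $\A_s$ commutes with both. It is therefore given by a central homomorphism $\iota$, which proves (ii). When $x=\sigma s$, the right unit axiom says that this action is simply transitive. Then $\iota$ is bijective, so $\A_s$ is abelian.
\end{proof}

\subsection{Proof of Main Theorem \ref{main1}}
Suppose that $\A\to S$ is an abelianization. Then $X=X\reg$ has orbit space $S$, and the Frobenius structure of \cite[Theorem 4.8]{CM} has unit and counit $S$. This proves (i)$\Rightarrow$(ii).

Now assume (ii). A morphism in $\WS$ is a chain of $1$-shifted Lagrangian correspondences, modulo weak equivalence and transverse composition. Send it to the iterated fibre product of the associated stacks on the site of complex manifolds. This respects both relations, so $\X$ is a commutative Frobenius object in spans of stacks. Denote its product by $\mu$ and its coproduct by $\delta$.

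The automorphism group of a point in such a fibre product is a fibre product of Lie groups. The image of its Lie algebra is a linear relation between the isotropy Lie algebras at the two ends of the span. A point of a composite span gives the composite of the corresponding relations. Define the rank of a linear relation $\mathfrak r\subseteq V\oplus V'$ to be $\dim\mathrm{pr}_V(\mathfrak r)-\dim(\mathfrak r\cap V)$. A relation that factors through a vector space $V''$ has rank at most $\dim V''$.

Apply Lemma \ref{l:unit} to the unit $\sigma:S\to\X$. By Subsection \ref{ss:conv}, $\A$ is an abelianization of $\G|_U$ for an open set $U$. The manifold $S=\pi(X)$ is connected, so the isotropy has constant dimension $r=\dim S$ on $U$. Since $X\setminus X\reg$ is a proper analytic subset, $X\reg$ is dense and connected, and $U\subseteq X\reg$. The continuous maps $x\mapsto[x]$ and $x\mapsto[\sigma\pi x]$ from $X\reg$ to $X\reg/\G$ agree exactly on $U$. The Hausdorff hypothesis makes $U$ closed in $X\reg$, and so $U=X\reg$.

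The same reasoning applies to $\delta$ and the counit $\sigma':S'\to\X$, and yields $\pi'$ and $\iota'$. We have $\pi\sigma'\pi'=\pi$ on $U$, and hence on $X$. Thus $\sigma\pi x\cong\sigma'\pi'x$ for every $x\in X$.

Choose $x\in X$ with $d=\dim\g_x$ maximal. By the previous paragraph, the points of $\delta$ and $\mu$ supplied by Lemma \ref{l:unit}(ii) can be composed. We obtain a point of $(\mathrm{id}\otimes\mu)\circ(\delta\otimes\mathrm{id})$ over $(x,x;x,x)$, whose linear relation is
\[
\{(\xi,\eta;\ \xi-\iota'a,\ \eta+\iota a):\xi,\eta\in\g_x,\ a\in\operatorname{Lie}\A_{\pi x}\}.
\]
This has rank at least $2d-r$. By the Frobenius relation, it is also the relation of a point of $\delta\circ\mu$. It therefore factors through some $\g_z$, and has rank at most $d$. We conclude that $d\le r$. Hence $X=X\reg=U$, and $\G$ is abelianizable. \qed

\section{The algebraic Moore--Tachikawa category}\label{s:AMT}

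From now on everything is algebraic. We show that linear reductivity is the exact condition for composition in $\AMT$ to be associative. We then recall the schemes $M_{m,n}$, and isolate the maps whose bijectivity yields a TQFT.

\subsection{Linear reductivity and associativity}
A morphism $\G\to\G'$ in $\AMT$ is an isomorphism class of affine Poisson schemes with a Hamiltonian action of $\G\times(\G')^-$. The composite of $M$ and $N$ over $\G\tto X$ is $(M\times_XN)\git\G$. Its bracket is computed by lifting functions to $M\times N$, and does not depend on the lifts \cite{CM2}. A \defn{$\G$-module} is a $\G$-equivariant $\C[X]$-module.

\begin{proposition}\label{p:category}
Linearly reductive groupoids span a symmetric monoidal category $\AMTr$, in which composites of schemes of finite type are of finite type. Moreover, Main Theorem \ref{main3}\textup{(i)} holds.
\end{proposition}

\begin{proof}
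Let $\G$ be linearly reductive, and $F$ a $\G$-module with a commuting action of an algebra $B$. Then $(F\otimes_BL)^\G=F^\G\otimes_BL$ for every $B$-module $L$, as one sees from a free presentation of $L$. Both bracketings of a triple composite are therefore the affine quotient of the triple fibre product. Both Poisson brackets are computed on the triple product. Linear reductivity is preserved by products, and the remaining axioms are formal. The finiteness claim is \cite[Theorem 4.16(xi)]{Al}.

If $\G$ is not linearly reductive, choose a surjection of $\G$-modules $F_1\to F_0$ that is not surjective on invariants. Set $F=F_0\oplus F_1\oplus F_1\oplus\cdots$. Let $z$ be the endomorphism that kills $F_0$ and maps every other summand onto the preceding one. Then $zF=F$, whereas $zF^\G\ne F^\G$.

Form the square-zero extension $N=\Spec(\C[X][z]\oplus F)$. Extend the bracket of $\C[X]$ by making $z$ central, setting $\{F,F\}=0$, and letting $\{f,\cdot\}$ act on $F$ as the section $\mathrm df$ of the Lie algebroid $T^*X$. The last rule is precisely the coisotropy of the graph of the action, tested on generators from $\C[X]$ and $F$. Thus $N$ is a morphism $\G\to T^*\C^\times$, where $\C^\times$ acts trivially with moment map $z$. Compose it with $X^-:\star\to\G$ and with the point $\{z=0\}:T^*\C^\times\to\star$. The two bracketings have coordinate rings
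\[
\C[X]^\G\oplus F^\G/zF^\G\qquad\text{and}\qquad\C[X]^\G\oplus(F/zF)^\G=\C[X]^\G.
\]
Only the second is reduced.
\end{proof}

\subsection{Hartogs abelianizations and gluing maps}\label{ss:gluing}

\begin{definition}\label{d:hartogs}
A \defn{Hartogs abelianization} of an affine symplectic groupoid $\G\tto X$ consists of an invariant open set $U\subseteq X$ with $\operatorname{codim}(X\setminus U)\ge2$, an abelian affine symplectic groupoid $\A\to S$, and a symplectic Morita bibundle $U\leftarrow P\to S$ between $\G|_U$ and $\A$.
\end{definition}

An admissible Hartogs slice $S\subseteq X$ gives one, with $P$ the preimage of $S$ under the source map. In \cite[Definition 5.8]{CM} one may also delete a subset of codimension two from $S$. For linearly reductive groupoids this makes no difference, by Lemma \ref{l:purity}.

Write $\sigma:S\to\X$ for the induced smooth affine morphism, and $P^k_S$ for the $k$-fold fibre power of $P$ over $S$. For $m+n\ge1$, set
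\[
\A^{m,n}=\{(a,b):a_1\cdots a_m=b_1\cdots b_n\},\qquad M^\circ_{m,n}=P_S^{m+n}/\A^{m,n},\qquad M_{m,n}=\Spec\C[M^\circ_{m,n}].
\]
We call the factors $P$ the incoming and outgoing \emph{legs}. The space $M^\circ_{m,n}$ is an $\A$-torsor over $U^{m+n}_S$, and is a smooth quasi-affine variety. Its symplectic form pulls back to the signed sum of the forms on the legs. The scheme $M_{m,n}$ is a morphism $\G^m\to\G^n$; see \cite[Theorem 5.6 and Remark 5.13]{CM}. We have $M^\circ_{1,1}=\G|_U$, so that $M_{1,1}=\G$.

The formula $([\mathbf p,q],[q,\mathbf p'])\mapsto[\mathbf p,\mathbf p']$ defines a principal $\G$-bundle $M^\circ_{m,n+1}\times_UM^\circ_{m'+1,n'}\to M^\circ_{m+m',n+n'}$. Restriction of functions therefore gives a \defn{gluing map}
\begin{equation}\label{e:gamma}
\gamma:\C[M_{m,n+1}\times_XM_{m'+1,n'}]^\G\too\C[M_{m+m',n+n'}].
\end{equation}
It is equivariant for the remaining legs. It is also Poisson, because the two contributions of $q$ to the symplectic form cancel.

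\begin{lemma}\label{l:criterion}
If $\G$ is linearly reductive and all gluing maps are bijective, then $(\G,M_{0,1},M_{2,1},M_{1,2},M_{1,0})$ is a commutative Frobenius object in $\AMTr$. Its genus-zero operations are the $M_{m,n}$.
\end{lemma}

\begin{proof}
The composites in the unit and counit axioms are all $M_{1,1}=\G$. Those in the associativity, coassociativity, and Frobenius axioms are $M_{3,1}$, $M_{1,3}$, and $M_{2,2}$, respectively. Commutativity and cocommutativity follow by permuting legs.
\end{proof}

\begin{remark}\label{r:local}
By flat base change, $\C[M_{m,n}]$ is the pullback to $X^{m+n}$ of the direct image of $\cO$ along $B\A^{m,n}\to\X^{m+n}$. Hence the finite generation of $\C[M_{m,n}]$ and the bijectivity of $\gamma$ depend only on the morphism of stacks $\sigma$, and not on the symplectic forms. Note also that $\C[S]=\C[U]^\G=\C[X]^\G$. Thus $\X$ is a stack over $S$, and both properties can be checked \'etale locally on $S$.
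\end{remark}

\section{The case of cotangent groupoids}\label{s:linear}

In this section $\G=T^*G$, where $G$ is semisimple and simply connected. We filter modules over the universal centralizer by their weights, and prove a lifting property for these filtrations. It yields both finite generation and gluing. The gluing statement is due to Ginzburg and Kazhdan \cite{GK}, and has a derived counterpart in \cite{BFN2}; we need the underived form and include a proof. Our use of the filtration for finite generation is modelled on \cite[Section 6]{BFN1}, and the reduction to rank one follows the pattern of \cite{BFM}.

\subsection{Modules over the universal centralizer}
Identify $\g^*$ with $\g$. Fix a maximal torus $T$ with Weyl group $W$ and weight lattice $\Lambda$, and let $B\supseteq T$ be the negative Borel subgroup. Put $R=\C[\ft]$, $C=R^W$, and $K=\operatorname{Frac}R$. The Kostant slice $S=\Spec C$ gives a Hartogs abelianization with $U=\g\reg$, $P=G\times S$, and $\A=J$, the universal centralizer \cite{Ko}.

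Let $\tg=G\times^B\mathfrak b$. Its regular locus is $\g\reg\times_S\ft$, and has a complement of codimension two. This gives a $W$-equivariant homomorphism $J\times_S\ft\to T\times\ft$, which is an isomorphism away from the root hyperplanes.

A \emph{$J$-module} is a $C$-module with a coaction of $\C[J]$. A finite-dimensional $G$-module $V$ gives the $J$-module $V_C=V\otimes C$, and $\C[P]$ is a direct sum of such modules. For dominant $\lambda$, let $R_\lambda$ be the polynomial ring $R^{W_\lambda}$, with $J$ acting through the character $\lambda$. The extensions $C\subseteq R_\lambda\subseteq R$ are finite and free. For a $J$-module $E$, set
\[
\Phi(E)=(\C[P]\otimes_CE)^J,\qquad\text{so that}\qquad\Hom_G(V,\Phi(E))=\Hom_J(V_C,E).
\]
This is the module of sections of the equivariant sheaf on $\g\reg$ that restricts to $E$ on $S$. In particular,
\[
\Phi(R_\lambda)\otimes_{R_\lambda}R=\nabla_\lambda\coloneqq H^0(\tg,\cO(\lambda)).
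\]

Let $E\bx E'\subseteq E\otimes_CE'$ be the submodule on which the two actions of $J$ agree. It is again a $J$-module, and $\bx$ is associative on $C$-flat modules. Put $E[\lambda]=E\bx R_\lambda$.

Choose a Chevalley involution $\theta$ of $G$ that negates the two nilpotent elements of the $\mathfrak{sl}_2$-triple defining $S$. Then $-\theta$ preserves $S$ and all invariant polynomials, so it fixes $S$ pointwise. Hence $\theta$ preserves $J$. It acts on $J$ by inversion, as one checks at regular semisimple elements. There are two consequences. First,
\begin{equation}\label{e:box}
V_C\bx E\cong\Hom_J(V_C,E)\quad\text{naturally in }E.
\end{equation}
Second, applying $\theta$ to a leg turns it from incoming to outgoing, if one ignores Poisson structures. It is thus enough to study
\[
E_n\coloneqq\C[M_{n,0}]=\C[P]\bx E_{n-1},\qquad E_0\coloneqq\C[J].
\]

Fix an injective homomorphism $h:\Lambda\to\mathbb R$ that is positive on positive roots. It orders the dominant weights, and each has finitely many predecessors. If $E$ is torsion-free over $C$, then each $f\in E$ has a weight decomposition $f=\sum f_\mu$ in $E\otimes_CK$, with $W$-stable support. For dominant $\lambda$, let $E_{\le\lambda}$ consist of those $f$ with $f_\mu=0$ whenever $h(\mu)>h(\lambda)$. Define $E_{<\lambda}$ similarly. We embed $\gr_\lambda E=E_{\le\lambda}/E_{<\lambda}$ in $E\otimes_CK$ by $f\mapsto f_\lambda$.

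\begin{definition}
A torsion-free $J$-module $E$ is \defn{good} if every $\gr_\lambda E$ is a direct sum of copies of $R_\lambda$.
\end{definition}

Good modules are free over $C$. We need two published results.

The first is due to Broer \cite[Theorem 2.4 and Proposition 2.6]{Br}. For dominant $\lambda$, the bundle $\cO(\lambda)$ on $T^*(G/B)$ has no higher cohomology, and its sections are generated over $\C[\g]$ by the irreducible module $V_\lambda=H^0(G/B,\cO(\lambda))$. Since $T^*(G/B)$ is the zero fibre of $\tg\to\ft$, the graded Nakayama lemma gives
\begin{equation}\label{e:broer}
H^{>0}(\tg,\cO(\lambda))=0\qquad\text{and}\qquad\nabla_\lambda=(\C[\g]\otimes R)\cdot V_\lambda.
\end{equation}

The second is due to Bezrukavnikov, Finkelberg, and Mirkovi\'c \cite[Theorem 2.12]{BFM}. It identifies $\C[J]$ with the equivariant homology of the affine Grassmannian of the Langlands dual group, so that $\C[J]\subseteq K[\Lambda]$ becomes fixed point localization. The filtration by Schubert varieties has subquotients $R_\lambda\cdot[\mathrm{Gr}^\lambda]$. The Euler class of $T_\lambda\mathrm{Gr}^\lambda$ is a non-zero constant times $d_\lambda=\prod_{\alpha>0}\alpha^{\langle\lambda,\alpha^\vee\rangle}$; see \cite[Section 6]{BFN1}. Hence $\C[J]$ is good, and
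\begin{equation}\label{e:bfm}
\gr_\lambda\C[J]=d_\lambda^{-1}R_\lambda e^\lambda.
\end{equation}

\subsection{A lifting property}

\begin{lemma}\label{l:split}
The $R_\lambda$-module $\Hom_J(V_C,R_\lambda)$ is a direct summand of $\Hom_C(V_C,R_\lambda)$. In particular, it is free.
\end{lemma}

\begin{proof}
After the faithfully flat extension to $R$, the inclusion becomes $\Hom_G(V,\nabla_\lambda)\to V^*\otimes R$. It suffices to show that this is injective on the fibre at each $t\in\ft$. By \eqref{e:broer} and base change, that fibre is $\Hom_G(V,H^0(\tg_t,\cO(\lambda)))\to V^*$. The map is evaluation at a point of the dense $G$-orbit in the smooth variety $\tg_t$, so it is injective. Freeness follows because $R_\lambda$ is a polynomial ring.
\end{proof}

\begin{proposition}\label{p:lift}
If $E$ is good, then every $J$-map $\phi:V_C\to\gr_\lambda E$ lifts to a $J$-map $V_C\to E_{\le\lambda}$. Equivalently, $\Phi(E_{\le\lambda})\to\Phi(\gr_\lambda E)$ is surjective.
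\end{proposition}

\begin{proof}
We first find lifts at each height-one prime of $C$. By faithful flatness, we may extend scalars to the strict henselization $O$ of $R$ at a height-one prime. If this prime is not generated by a root, then $J_O$ is a split torus and the claim is clear.

Suppose that the prime is generated by a root $\alpha$. Let $L\supseteq T$ be the Levi subgroup with roots $\pm\alpha$, and $t\in\ft(O)$ the tautological point. The Kostant section and $t+e_{-\alpha}$ are regular $O$-points with the same invariants, so they are conjugate. We may thus take $J_O\subseteq L_O$ to be the centralizer of $t+e_{-\alpha}$. It contains $\ker\alpha\subseteq T$, and its Lie algebra contains
\[
x=\tfrac12\alpha(t)\alpha^\vee+e_{-\alpha}.
\]
The group $\ker\alpha$ decomposes every module according to the cosets of $\mathbb Z\alpha$ in $\Lambda$. We work in one coset. Within it, the eigenvalues $\frac12\langle\mu,\alpha^\vee\rangle\alpha(t)$ of $x$ separate the weights $\mu$. An $O$-linear map of torsion-free modules is therefore $J$-equivariant if and only if it commutes with $x$.

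Let $V'$ be an irreducible $L$-summand of $V$ on which $\phi$ is non-zero. Then $V'$ has a weight $\lambda'\in W\lambda$, and hence has every weight of the $\alpha$-string from $\lambda'$ to $s_\alpha\lambda'$. Any weight $\mu$ of $E_{\le\lambda}$ in our coset lies on this string. Otherwise $\lambda'$ would be interior to the segment $[\mu,s_\alpha\mu]$, and some $W$-conjugate of $\mu$ would have $h$-value greater than $h(\lambda)$. If $q$ is the characteristic polynomial of $x$ on $V'\otimes O$, it follows that $q(x)$ kills the relevant component of $E_{\le\lambda}\otimes_CO$. A highest weight vector of $V'$ is cyclic for $x$, so $V'\otimes O$ is free of rank one over $O[x]/(q)$. Thus $\phi$ lifts on $V'\otimes O$.

We now globalize by induction on $\lambda$. The inductive hypothesis and Lemma \ref{l:split} show that
\[
\Hom_C(V_C,E_{<\lambda})/\Hom_J(V_C,E_{<\lambda})
\]
is an iterated extension of projective $C$-modules. Also, $E_{<\lambda}$ is a $C$-module summand of $E_{\le\lambda}$. Hence there is a $C$-linear retraction $p$ of $\Hom_C(V_C,E_{\le\lambda})$ onto $\Hom_J(V_C,E_{<\lambda})$. At every prime of height at most one, $\phi$ has a unique equivariant lift killed by $p$. These lifts agree generically. Since $\Hom_C(V_C,E_{\le\lambda})$ is free over the normal ring $C$, they come from a global lift.
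\end{proof}

\subsection{Finite generation}
Put $D_\lambda=\C[P][\lambda]$. It is free over $R_\lambda$ by Lemma \ref{l:split} and \eqref{e:box}, and $\theta$ identifies it with $\Phi(R_\lambda)$. If $E$ is good, then Proposition \ref{p:lift} and \eqref{e:box} give $\gr_\lambda(\C[P]\bx E)=\C[P]\bx\gr_\lambda E$. Starting from \eqref{e:bfm}, we find by induction that each $E_n$ is good, and that
\begin{equation}\label{e:gr}
\gr_\lambda E_n=d_\lambda^{-1}E_n[\lambda],\qquad E_n[\lambda]=D_\lambda\otimes_{R_\lambda}\cdots\otimes_{R_\lambda}D_\lambda\quad(n\text{ factors}).
\end{equation}

\begin{proposition}\label{p:fg}
Each algebra $E_n$ is finitely generated.
\end{proposition}

\begin{proof}
The filtration is multiplicative, and $(ff')_{\lambda+\mu}=f_\lambda f'_\mu$ for $f\in(E_n)_{\le\lambda}$ and $f'\in(E_n)_{\le\mu}$. It suffices to show that $\gr E_n$ is finitely generated. By \eqref{e:gr}, each $\gr_\lambda E_n$ is a finite module over the finitely generated algebra $\gr_0E_n=\C[\g^n_S]$.

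Let $\varpi_i$ be a fundamental weight, and suppose that $\langle\lambda,\alpha_i^\vee\rangle\ge1$. Then $R_{\varpi_i}\subseteq R_\lambda=R_{\lambda+\varpi_i}$. The inclusion $D_\lambda D_{\varpi_i}\subseteq D_{\lambda+\varpi_i}$ of $R_\lambda$-modules becomes $\nabla_\lambda\nabla_{\varpi_i}\subseteq\nabla_{\lambda+\varpi_i}$ over $R$. This is an equality by \eqref{e:broer}, since $V_\lambda\otimes V_{\varpi_i}\to V_{\lambda+\varpi_i}$ is surjective. As $d_\lambda d_{\varpi_i}=d_{\lambda+\varpi_i}$, we obtain
\[
\gr_\lambda E_n\cdot\gr_{\varpi_i}E_n=\gr_{\lambda+\varpi_i}E_n.
\]
So $\gr E_n$ is generated by the finitely many pieces indexed by sums of distinct fundamental weights.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{l:torsion}
If $E$ and $E'$ are good, then $\Phi(E)\otimes_{\C[\g]}\Phi(E')$ is torsion-free over $C$.
\end{lemma}

\begin{proof}
The Bruhat decomposition divides $Z=\tg\times_\g\tg$ into irreducible pieces of dimension $\dim\g$, each dominating $S$. Thus $Z$ is a local complete intersection of the expected dimension, and $\cO_Z$ has no $C$-torsion. By \eqref{e:broer} and the K\"unneth formula,
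\[
\nabla_\lambda\otimes^L_{\C[\g]}\nabla_\mu=R\Gamma(Z,\cO(\lambda)\boxtimes\cO(\mu)).
\]
The left side lies in non-positive degrees, and the right side in non-negative degrees. Hence the higher Tor groups vanish, and $\nabla_\lambda\otimes_{\C[\g]}\nabla_\mu$ is torsion-free. The same then holds for the direct summands $\Phi(R_\lambda)$ and $\Phi(R_\mu)$. By Proposition \ref{p:lift}, $\Phi(E)$ and $\Phi(E')$ are filtered by direct sums of such modules. The lemma follows.
\end{proof}

\begin{proposition}\label{p:glue}
All gluing maps for $T^*G$ are bijective.
\end{proposition}

\begin{proof}
Apply $\theta$ to suitable unglued legs, and recall that the $E_n$ are flat over $C$. A gluing map then becomes the restriction map
\[
\gamma_{E,E'}:(\Phi(E)\otimes_{\C[\g]}\Phi(E'))^G\too(E\otimes_CE')^J
\]
for $E=E_m$ and $E'=E_n$. It is bijective after inverting the discriminant, since all elements of $\g$ with non-zero discriminant are regular. By Lemma \ref{l:torsion}, it is injective.

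Along the filtration of $E'$, the source of $\gamma_{E,E'}$ is right exact by Proposition \ref{p:lift}, and the target is left exact. For surjectivity, we may therefore assume that $E'=R_\mu$. The longest element $w_0\in W$ identifies the target with $E[\lambda]$, where $\lambda=-w_0\mu$. The map $\gamma_{E,E'}$ is natural in $E$. It is bijective for $E=V_C$, because $\Phi(V_C)=V\otimes\C[\g]$. So it suffices to show that each $y\in E[\lambda]$ lies in the image of $V_C[\lambda]$ under some $J$-map $V_C\to E$.

Take $V=V_\lambda$. Then $V_C=(V_C)_{\le\lambda}$, and $V_C[\lambda]=R_\lambda v$ is free of rank one. Since $V_C$ is a summand of $E_1$, \eqref{e:gr} gives $\gr_\lambda V_C=d_\lambda^{-1}R_\lambda v$. It also shows that $d_\lambda^{-1}v\mapsto d_\lambda^{-1}y$ defines a $J$-map $\gr_\lambda V_C\to\gr_\lambda E$. Lift the composite $V_C\to\gr_\lambda E$ to $\phi:V_C\to E_{\le\lambda}$ by Proposition \ref{p:lift}. As $\phi$ commutes with taking weight components, we have $\phi(v)=y$.
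\end{proof}

\section{Linearly reductive groupoids}\label{s:reductive}

We now linearize a linearly reductive groupoid around its closed orbits, and deduce Main Theorem \ref{main2} from the previous sections. Throughout, $\G\tto X$ is connected and linearly reductive, and $\fc=X\git\G$.

\subsection{Local models}

\begin{lemma}\label{l:model}
Let $c\in\fc$, and let $H$ be the isotropy group of the closed orbit over $c$. Then $H$ is reductive, and $(\fc,c)$ and $(\h^*\git H,0)$ have a common \'etale neighbourhood over which $\X\cong[\h^*/H]$. Consequently $\operatorname{codim}(X\setminus X\reg)\ge3$, and $X\reg$ meets each fibre of $X\to\fc$ in one orbit, which is dense in that fibre.
\end{lemma}

\begin{proof}
The morphism $\X\to\fc$ is a good moduli space with affine diagonal. Each fibre thus has a unique closed point, and its stabilizer is reductive \cite{Al}. By \cite[Theorem 4.12]{AHR}, we have $\X\cong[X'/H]$ over an \'etale neighbourhood of $c$, where $X'$ is affine and the closed point comes from a fixed point. Here $X'$ is smooth, and its tangent space at the fixed point is the normal representation $\h^*$. Luna's slice theorem \cite{Lu} gives the first assertion. The others follow from Kostant's results \cite{Ko} for the identity component $H^0$.
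\end{proof}

\begin{lemma}\label{l:kostant}
For a Hartogs abelianization of $\G$, we have $S=\fc$ and $U=X\reg$. Each group $H$ in Lemma \ref{l:model} is generated by $H^0$ and its centre. \'Etale locally on $S$, the map $\sigma$ is isomorphic to the Kostant section of $[\h^*/H]$.
\end{lemma}

\begin{proof}
We have $S=\fc$ by Remark \ref{r:local}. The open set $U$ meets each fibre over $\fc$ in one orbit, so $U=X\reg$. Therefore $X\reg\to\fc$ is smooth. As $\h^*\reg\to\h^*\git H^0$ is smooth and surjective, the finite map $\h^*\git H^0\to\h^*\git H$ is \'etale at the origin. Since $H/H^0$ fixes the origin, it acts trivially on $\h^*\git H^0$.

A pinned automorphism of $H^0$ acting trivially on $\h^*\git H^0$ acts on the Cartan subalgebra as a Weyl group element preserving the positive roots. It is thus trivial. So $H$ acts on $H^0$ by inner automorphisms, and $H=H^0Z$ for $Z=Z_H(H^0)$. The group $Z$ fixes $\h^*$, and so lies in a fibre of $\A$. It is therefore abelian, and is the centre of $H$. Finally, any two sections of $B\A\to S$ are \'etale locally isomorphic.
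\end{proof}

\begin{theorem}\label{t:reductive}
For every Hartogs abelianization of $\G$, the schemes $M_{m,n}$ are of finite type and the gluing maps are bijective.
\end{theorem}

\begin{proof}
By Remark \ref{r:local} and Lemma \ref{l:kostant}, we may take $\G=T^*H$ with its Kostant section. Here $H=(G\times Z)/F$, with $G$ semisimple and simply connected, $Z$ diagonalizable, and $F$ finite and central. Both claims hold for $G$ by Propositions \ref{p:fg} and \ref{p:glue}. They hold for $Z$, since in that case each $M^\circ_{m,n}$ is affine. They therefore hold for $G\times Z$.

The algebra $\C[M_{m,n}]$ for $H$ consists of the $F$-invariants in the algebra for $G\times Z$, where $F$ acts through any one leg. It is thus finitely generated. In the source of the gluing map for $G\times Z$, invariance ties together the $F$-characters of the two tensor factors. The gluing map for $H$ is the summand on which both characters are trivial, so it is bijective.
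\end{proof}

\begin{remark}\label{r:quasi}
The $2$-form on $\G$ entered this proof only through the normal representation $\h^*$. Theorem \ref{t:reductive} therefore holds equally for linearly reductive affine quasi-symplectic groupoids that have a Hartogs abelianization. An example is the double of a simply connected semisimple group with its Steinberg slice, as in \cite{BM}.
\end{remark}

\subsection{Proof of Main Theorem \ref{main2}}
Assume (i). Theorem \ref{t:reductive} and Lemma \ref{l:criterion} give a TQFT whose unit is $P$, up to the sign of its form. By Proposition \ref{p:category}, all of its values are of finite type. Each $M_{m,n}$ is the affinization of a smooth quasi-affine symplectic variety, so it is normal and generically symplectic. This proves (iii) and the last assertion. Clearly (iii) implies (ii).

Assume (ii), with product $M$ and unit $P$. The quotient $S=[P/\G]$ is a smooth algebraic space on which taking global sections is exact. By Serre's criterion, it is an affine variety. Composition with $P$ is then pullback along $\sigma:S\to\X$, and Lemma \ref{l:unit} applies to $[M/\G^3]$. By Subsection \ref{ss:conv}, $S\times_\X S$ is an affine abelianization of $\G|_U$, where $U$ is the open image of $P$.

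The retraction $\pi:\X\to S$ factors through $\fc$, so $S\to\fc$ is a closed immersion. It is also dominant, because $U$ is non-empty and $\X$ is irreducible. Hence $U$ meets every fibre of $X\to\fc$. By Lemma \ref{l:model}, $U$ contains $X\reg$, and its complement has codimension at least three. This proves (i). \qed

\subsection{Comparison of definitions}

\begin{lemma}\label{l:purity}
If $\G$ is Hartogs abelianizable in the sense of \cite[Definition 5.8]{CM}, then it is so in the sense of Definition \ref{d:hartogs}.
\end{lemma}

\begin{proof}
Now $\sigma$ is defined only on an open set $S_0\subseteq S$ whose complement has codimension at least two. The proof of Lemma \ref{l:kostant} still gives $S=\fc$ and $H=H^0Z$. Indeed, $\h^*\git H^0\to\h^*\git H$ is \'etale over $S_0$, and hence at the origin by purity of the branch locus.

It suffices to extend $\sigma$ to a section of $[X\reg/\G]\to S$, for the symplectic forms then extend by Hartogs' theorem. Such extensions are unique up to unique isomorphism. We may therefore replace $S$ by the henselization of $\ft/W$ at the origin, where $\ft\subseteq\h$ is a Cartan subalgebra. We must show that every torsor $\mathcal T$ on $S_0$ under the regular centralizer is trivial.

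Put $T=Z_H(\ft)$ and $\widetilde S=S\times_{\ft/W}\ft$. A section of the regular centralizer is a $W$-equivariant map $\widetilde S\to T$ sending each wall $\alpha=0$ into $\ker\alpha$. This is \cite[Proposition 2.4.7]{Ng} for $H^0$, and follows for $H$ on multiplying by $Z$. Thus $\mathcal T$ induces a $W$-equivariant $T$-torsor on the preimage of $S_0$. The underlying torsor is trivial, since $\widetilde S$ is regular and strictly henselian. As $T(\widetilde S)$ is the product of $T$ and a $\mathbb Q$-vector space, we may assume that $W$ acts through constant affine transformations of $T$.

Along the wall $\alpha=0$, the local sections of $\mathcal T$ take values in a coset of $\ker\alpha$ that $s_\alpha$ fixes pointwise. There are at most two such cosets, so this coset is constant along the wall. The cosets for the simple roots have a common point, because these roots are linearly independent. That point is fixed by $W$, and defines a section of $\mathcal T$.
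\end{proof}

\section{Examples arising from non-reductive groupoids}\label{s:examples}

This section completes the proof of Main Theorem \ref{main3}. We describe a class of Hartogs abelianizable cotangent groupoids with unipotent generic isotropy. Within this class, we first violate the Frobenius relation and then finite generation.

\subsection{Some cotangent groupoids}\label{ss:cot}
Let $\cH\tto Y$ be an affine algebraic Lie groupoid. Suppose that it has an open orbit $Y^\circ$ whose complement has codimension at least two, and that the isotropy group $A$ at a point $y_0\in Y^\circ$ is a vector group. The source fibre $Q$ at $y_0$ is a principal $A$-bundle over $Y^\circ$.

Let $\G=T^*\cH$. Its base $X$ is the dual of the Lie algebroid of $\cH$, and the part of $X$ over $Y^\circ$ is $U=(T^*Q)/A$. The orbits in $U$ are the fibres of the moment map $U\to A^*$. A linear section of $X_{y_0}\to A^*$ is thus an admissible Hartogs slice, with $S=A^*$, $\A=T^*A$, and $P=T^*Q$. Put
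\[
Q_{m,n}=Q^{m+n}/\{(a,b)\in A^{m+n}:\textstyle\sum a_i=\sum b_j\}.
\]
The projection and zero section of $T^*Q$ make $Q_{m,n}$ a retract of $M^\circ_{m,n}$, compatibly with gluing. In particular, $\C[Q_{m,n}]$ is both a subalgebra and a quotient of $\C[M_{m,n}]$.

Here is a way to build such groupoids. For $i=0,1,2$, let $H_i=\SL_2^{k_i}$, and let $N_i\cong\C^{k_i}$ be its upper unitriangular subgroup. Suppose that the $N_i$ are embedded in a vector space $A$, with $N_i\cap N_j=0$ for $i\ne j$. Choose complements $N_i'$. The group $Q_i=H_i\times N_i'$ contains $A$, and acts on $Y_i=(\C^2)^{k_i}$ with open orbit $Y_i^\circ=Q_i/A$. Put $Q=\bigsqcup Q_i$ and $Y=\bigsqcup Y_i$.

Glue the gauge groupoid $(Q\times Q)/A$ to the action groupoids $Q_i\ltimes Y_i$, along the open subgroupoids $(Q_i\times Q_i)/A=Q_i\ltimes Y_i^\circ$. Every composable pair lies in one of the glued pieces, so the result is an algebraic Lie groupoid $\cH\tto Y$. For $i\ne j$, the group $A$ acts freely by translations on $N_i'\times N_j'$. Hence $(Q_i\times Q_j)/A$ is affine, and so is $\cH$.

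\begin{remark}\label{r:irreducible}
The base can be made irreducible. Let $d=\max\dim Y_i$, and consider the smooth irreducible hypersurface
\[
Y'=\{x_1\cdots x_d\,u=z(z-1)(z-2)\}\subseteq\C^{d+2}.
\]
Let $Y_i'$ be the complement of the divisors $\{x_1\cdots x_d=0,\ z=j\}$ for $j\ne i$. The first $2k_i$ coordinates give a smooth surjection $Y_i'\to Y_i$. On the common overlap $\{x_1\cdots x_d\ne0\}$, all three maps lift to $Q$. They therefore glue to a smooth surjection $Y'\to[Y/\cH]$. The resulting affine groupoid over $Y'$ again satisfies the hypotheses of this subsection, and its cotangent groupoid is Morita equivalent to $T^*\cH$ \cite{dHO}. By Remark \ref{r:local}, the failures established below persist for it.
\end{remark}

\subsection{Failure of the Frobenius relation}
Take $A=\C^3$, with
\[
N_0=\C\epsilon_1\oplus\C\epsilon_2,\qquad N_1=\C\epsilon_3,\qquad N_2=\C(\epsilon_1+\epsilon_2+\epsilon_3).
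\]
Then $\Delta=N_0\cap(N_1+N_2)$ is the unitriangular subgroup of the diagonal $\SL_2\subseteq H_0$. The linear form $\ell(a)=a_1-a_2$ vanishes on $N_1+N_2$, but not on $N_0$.

\begin{proposition}\label{p:frob}
For this groupoid, $M_{1,2}\circ M_{2,1}$ and $(\mathrm{id}\otimes M_{2,1})\circ(M_{1,2}\otimes\mathrm{id})$ are not isomorphic, even as $\G^4$-schemes.
\end{proposition}

\begin{proof}
Call the two composites $Z$ and $Z'$, and let $\gamma:\C[Z]\to\C[M_{2,2}]$ and $\gamma':\C[Z']\to\C[M_{2,2}]$ be the gluing maps. Number the incoming legs $1,2$ and the outgoing legs $3,4$. Then $Z$ groups the legs as $(12)(34)$, while $Z'$ groups them as $(13)(24)$.

\emph{Step 1: it suffices to show that $\gamma$ and $\gamma'$ have different images.} Pull back the four legs along $\sigma$. By flat base change, $M_{2,1}$ and $M_{1,2}$ become the affine variety $P$. So $Z$, $Z'$, and $M^\circ_{2,2}$ all become $\A$. This means that the gluing maps identify $M^\circ_{2,2}$ with the parts of $Z$ and $Z'$ over $U^4$. An isomorphism $Z\cong Z'$ would restrict to an equivariant automorphism of $M^\circ_{2,2}$, which is the action of a section of $\A$ on the first leg. That action is also defined on $Z'$, and so preserves the image of $\gamma'$. The two images would therefore coincide.

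For $i=1,2$, extend $\ell$ to $Q_i$ through the projection to $N_i'$. Then $\ell(qa)=\ell(q)+\ell(a)$. Define $f\in\C[Q_{2,2}]\subseteq\C[M_{2,2}]$ by
\[
f=\ell(q_1)+\ell(q_2)-\ell(q_3)-\ell(q_4)\qquad(q_1,q_3\in Q_1,\quad q_2,q_4\in Q_2),
\]
and by zero on the other components.

\emph{Step 2: $f$ is in the image of $\gamma'$.} Let $Z''\subseteq M_{1,2}\times_XM_{2,1}$ be the open and closed subscheme where legs $1,3$ lie over $Y_1$ and legs $2,4$ lie over $Y_2$. Consider its part where the glued leg lies over $Y_j$. If $j\ne1$, there is a morphism
\[
[q_1,q_3,q]\longmapsto q\cdot(\bar q_3-\bar q_1)\in Q_j/N_1
\]
on the relevant component of $Q_{1,2}$, where bars denote images in $A/N_1$. Its target is affine, since $N_1\cap N_j=0$, and lies over $Y_j^\circ$. The glued leg of the corresponding component of $M_{1,2}$ therefore maps into $U$. If $j\ne2$, the same holds for $M_{2,1}$. Thus the glued leg maps all of $Z''$ into $U$.

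By Morita equivalence and flat base change, $\C[Z'']^\G$ is now the algebra of $\A$-invariants on the corresponding component of $M_{1,1}\times_SM_{1,1}$. It contains
\[
(\ell(q_1)-\ell(q_3))\otimes1+1\otimes(\ell(q_2)-\ell(q_4)),
\]
and $\gamma'$ sends this element to $f$.

\emph{Step 3: $f$ is not in the image of $\gamma$.} Suppose otherwise. Restricting to zero sections, we obtain finitely many functions $a_k$ on $Q_{2,1}$ and $b_k$ on $Q_{1,2}$ such that
\[
\sum_ka_k[q_1,q_2,g]\;b_k[gn,q_3,q_4]=f[q_1,q_2,q_3,q_4]+\ell(n)\qquad(g\in H_0,\ n\in N_0).
\]
The right side is invariant under left translation of $(q_1,q_2)$, and of $(q_3,q_4)$, by $H_1\times H_2$. Applying Reynolds operators, we may assume that the $a_k$ and $b_k$ are also invariant. Now set $q_1=\cdots=q_4=1$. The resulting functions of the remaining leg are right invariant under $N_1+N_2$. We thus obtain $a_k,b_k\in\C[H_0/\Delta]$ with $\sum a_k(g)b_k(gn)=\ell(n)$.

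Average $\sum a_k(g)b_k(g')$ over simultaneous left translation by $H_0$. The result is $\psi(g^{-1}g')$, where $\psi\in\C[H_0]$ is bi-invariant under $\Delta$ and $\psi|_{N_0}=\ell$. Such a function is a sum of highest weight vectors for the two-sided action of $\SL_2\times\SL_2$. For $\tau=\operatorname{diag}(t,t^{-1})$ in the diagonal $\SL_2$, the function $\psi(\tau^{-1}n\tau)$ is therefore polynomial in $t$. But it equals $t^{-2}\ell(n)$, a contradiction.
\end{proof}

Together with Remark \ref{r:irreducible}, this proves Main Theorem \ref{main3}(ii).

\subsection{Failure of finite generation}
Regard $\C^9$ as the unitriangular subgroup of $\SL_2^9$. Extending work of Nagata \cite{Na}, Mukai \cite{Mu} proved that $\C[(\C^2)^9]^L$ is not finitely generated for a very general subspace $L\subseteq\C^9$ of dimension $3$ or $6$. We have
\[
\C[(\C^2)^9]^L=\big(\C[(\C^2)^9]\otimes\C[\SL_2^9/L]\big)^{\SL_2^9}.
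\]
It follows that $\C[\SL_2^9/L]$ is not finitely generated either.

\begin{proof}[Proof of Main Theorem \ref{main3}\textup{(iii)}]
Let $L$ be very general of dimension $3$, and put $A=\C^9/L$. Let $N_0,N_1,N_2$ be the images of the three coordinate blocks $\C^3$. They meet pairwise in zero. One component of $Q_{2,1}$ is $\SL_2^9/L'$, where $L'$ is obtained from $L$ by changing the signs of one block. So $M_{2,1}$ is not of finite type, and Remark \ref{r:irreducible} gives the first assertion.

For the second, let
\[
H=\left\{\begin{pmatrix}g&0\\w&1\end{pmatrix}:g\in\SL_2,\ w\in\operatorname{Mat}_{2\times2}\right\}\subseteq\SL_4
\]
act on $Y=\C^2\oplus\C^2$. The orbit of the first basis vector is $Y^\circ=\{(v,e):v\ne0\}$. Its stabilizer $A\cong\C\oplus\C^2$ is a vector group. Put $G=H\ltimes Y^*$, a connected group of dimension $11$. The isomorphism $T^*Y^*\cong T^*Y$ identifies $T^*G$ with the cotangent groupoid of the action groupoid $H\ltimes Y$, so Subsection \ref{ss:cot} applies. Coadjoint stabilizers have dimension $3$ over $Y^\circ$. Elsewhere they contain $Y^*$, since $H$ fixes $Y\setminus Y^\circ$ pointwise. Hence $U=\g^*\reg$, and $G$ is a Moore--Tachikawa group in the sense of \cite[Definition 8.1]{CM}.

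Record an element of $H$ by its first two columns $(v,e)$ and $(v',e')$. Right multiplication by $(t,b)\in A$ fixes the first column, and sends the second to $(v'+tv,\ e'+te+b)$. Taking the quotient of $H^9$ by the parameters $b_i$ first, we find that
\[
Q_{9,0}=\big(\SL_2^9\times(\C^2)^9\times\C^2\big)\big/\{t\in\C^9:\textstyle\sum t_i=0\}.
\]
Here $t$ fixes $e=(e_1,\dots,e_9)\in(\C^2)^9$, and translates the last coordinate $\sum e_i'$ by $\sum t_ie_i$. If the $e_i$ are not collinear, then the fibre of $Q_{9,0}$ over $e$ is
\[
\SL_2^9/L_e,\qquad L_e=\{t:\textstyle\sum t_i=0,\ \sum t_ie_i=0\}.
\]
Up to rescaling coordinates, the $L_e$ fill a dense open subset of the Grassmannian of $6$-planes. So a very general fibre does not have a finitely generated ring of functions. Everything is defined over $\mathbb Q$, so such a fibre is isomorphic to the geometric generic fibre, over an isomorphism of ground fields. Global functions commute with flat base change. Therefore $\C[Q_{9,0}]$ is not finitely generated, and neither is $\C[M_{9,0}]$.
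\end{proof}

\begin{remark}
We do not know whether the Frobenius relation can fail for the cotangent groupoid of a Moore--Tachikawa group.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem{Ar} T.~Arakawa, \emph{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa symplectic varieties}, arXiv:1811.01577.

\bibitem{BM} A.~B\u{a}libanu and M.~Mayrand, \emph{Reduction along strong Dirac maps}, arXiv:2210.07200.

\bibitem{BFM} R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768; corrected version, arXiv:math/0306413.

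\bibitem{Bi} R.~Bielawski, \emph{On the Moore--Tachikawa varieties}, arXiv:2104.05555.

\bibitem{BFN1} A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem{BFN2} A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Ring objects in the equivariant derived Satake category arising from Coulomb branches}, Adv. Theor. Math. Phys. \textbf{23} (2019), 253--344.

\bibitem{Br} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. \textbf{113} (1993), 1--20.

\bibitem{Ca} D.~Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. \textbf{643} (2015), 1--23.

\bibitem{CM} P.~Crooks and M.~Mayrand, \emph{The Moore--Tachikawa conjecture via shifted symplectic geometry}, arXiv:2409.03532.

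\bibitem{CM2} P.~Crooks and M.~Mayrand, \emph{Scheme-theoretic coisotropic reduction}, arXiv:2408.11932.

\bibitem{dHO} M.~del Hoyo and C.~Ortiz, \emph{Morita equivalences of vector bundles}, Int. Math. Res. Not. (2020), 4395--4432.

\bibitem{GK} V.~Ginzburg and D.~Kazhdan, \emph{Algebraic symplectic manifolds arising in Sicilian theories}, unpublished manuscript.

\bibitem{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem{MT} G.~W.~Moore and Y.~Tachikawa, \emph{On 2d TQFTs whose values are holomorphic symplectic varieties}, Proc. Sympos. Pure Math. \textbf{85} (2012), 191--207.

\bibitem{Mu} S.~Mukai, \emph{Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, in Algebraic Transformation Groups and Algebraic Varieties, Encyclopaedia Math. Sci. \textbf{132}, Springer, 2004, 123--129.

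\bibitem{Na} M.~Nagata, \emph{On the fourteenth problem of Hilbert}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 459--462.

\bibitem{Ng} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem{Xu} P.~Xu, \emph{Momentum maps and Morita equivalence}, J. Differential Geom. \textbf{67} (2004), 289--333.

\end{thebibliography}

\end{document}
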